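# The Faber–Grunsky series for inclusions without regularity: sharp error bounds and sharp eigenvalue decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung and Lim expanded the layer potentials of a piecewise $C^{1,\alpha}$ planar domain without cusps in Faber polynomials and Grunsky coefficients, and used the expansions to solve the conductivity transmission problem. We prove their expansions on every rectifiable Jordan curve, and their solution formula for every continuum with connected complement. For the $N$-term method we prove a squared error bound $CA_N^{1/K}$. Here $A_N$ is the area of a conformal boundary layer, $K^2$ is the conductivity contrast, and $C$ is independent of the shape. The bound is sharp for every contrast. For Hölder-smooth curves we find the optimal rate of convergence in operator norm and the optimal decay of the Neumann–Poincaré eigenvalues. This answers the planar case of a question of Fukushima, Kang and Miyanishi.

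## 1. Setting and previous results

An *inclusion* is a compact connected set $E\subset\mathbb C$, not a point, with connected complement. Its boundary may have positive area. Unless otherwise stated, we translate and dilate $E$ so that the conformal map of $\{|w|>1\}$ onto $\mathbb C\setminus E$ is
$$\Psi(w)=w+\sum_{n\ge1}a_nw^{-n}.$$
Off $E$ we write $w=\Psi^{-1}(z)$. The Green function $g=g_E$ equals $\log|w|$ off $E$ and $0$ on $E$.

The Faber polynomials and Grunsky coefficients are defined by
$$\log\frac{\Psi(\xi)-z}{\xi}=-\sum_{m\ge1}\frac{F_m(z)}m\xi^{-m}\quad(|\xi|>e^{g(z)}),\qquad F_m(\Psi(w))=w^m+\sum_{n\ge1}c_{mn}w^{-n}.\tag{1}$$
The matrix $G_{mn}=\sqrt{n/m}\,c_{mn}$ is symmetric and has norm at most $1$ on $\ell^2$ [Po, Ch. 3]. Also,
$$\log\frac{\Psi(\xi)-\Psi(w)}{\xi-w}=-\sum_{m\ge1}\frac{F_m(\Psi(w))-w^m}{m}\xi^{-m}=-\sum_{m,n\ge1}\frac{G_{mn}}{\sqrt{mn}}\xi^{-m}w^{-n}.\tag{2}$$
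Let $P_N$ be the projection onto the first $N$ coordinates, and let $Q_N=I-P_N$.

Suppose $E=\overline\Omega$ is bounded by a rectifiable Jordan curve $\Gamma$, with outward normal $\nu$. Let $\mathcal S$ and $\mathcal D$ be the single and double layer potentials for the kernel $\frac1{2\pi}\log|z|$. The Neumann–Poincaré (NP) operators are
$$\mathcal K^*\varphi(z)=\frac{\mathrm{p.v.}}{2\pi}\int_\Gamma\frac{(z-t)\cdot\nu_z}{|z-t|^2}\varphi(t)\,ds(t),\qquad \mathcal K\psi(z)=\frac{\mathrm{p.v.}}{2\pi}\int_\Gamma\frac{(t-z)\cdot\nu_t}{|z-t|^2}\psi(t)\,ds(t).$$
At the point $\Psi(e^{i\theta})$ put $\eta_m=e^{im\theta}$ and $\zeta_m=e^{im\theta}/|\Psi'(e^{i\theta})|$. Let $X^+$ and $X^-$ be the Hilbert spaces with orthonormal bases $\{\eta_0,|m|^{-1/2}\eta_m\}$ and $\{\zeta_0,|m|^{1/2}\zeta_m\}$. They are called $K^{\pm1/2}$ in [JL1].

Fix $k>0$ with $k\ne1$, and let $\sigma=k$ on $E$ and $\sigma=1$ off $E$. For a real entire harmonic function $H$, the transmission problem is
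$$\operatorname{div}(\sigma\nabla u)=0,\qquad u\in H^1_{\rm loc}(\mathbb C),\qquad u-H=O(1/|z|)\text{ at infinity}.\tag{3}$$

**Previous results.**

* The main theorem of Jung and Lim [JL1, Theorem 5.1] expands $\mathcal S\zeta_m$, $\mathcal D\eta_m$, $\mathcal K^*\zeta_m$ and $\mathcal K\eta_m$ for piecewise $C^{1,\alpha}$ curves with finitely many corners and no cusps. The series for the potentials converge uniformly away from $\Gamma$. They deduce that the finite section method for (3) converges, without a rate.
* The resulting matrix formulas for polarization tensors were extended to star-shaped Lipschitz domains in [CHKL]. Choi and Lim [CL] treat several inclusions, with a Grunsky factorization for analytic interfaces. They note that their finite section result gives no rate.
* The link between NP eigenvalues and $G$ goes back to Schiffer [Sc]. See [PP] for the NP spectrum on Lipschitz domains, and [SS] for Faber and Grunsky operators and jump problems on quasicircles.
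* For $C^{l,\alpha}$ curves put $q=l-1+\alpha$. Jung and Lim [JL2] proved that the NP eigenvalues are $O(j^{-q+1/2})$ when $q>1/2$. Fukushima, Kang and Miyanishi [FKM] improved this to $o(j^{-q+\delta})$ for all $q,\delta>0$. They asked whether $O(j^{-q})$ holds and whether the exponent is optimal. Related Schatten class criteria for $G$ are due to Jones [Jo].

## 2. New results

For $m\ge1$, let $W_m=w^m-\overline w^{\,-m}$ off $E$ and $W_m=0$ on $E$.

**Theorem 1 (expansions).** *Let $\Gamma$ be any rectifiable Jordan curve and let $m\ge1$. The formulas for negative indices follow by conjugation.*

**(a)** *Everywhere in $\mathbb C$,*
$$\mathcal S\zeta_0=g,\qquad \mathcal S\zeta_m=-\frac{F_m-W_m}{2m}.$$
*This holds for every inclusion if $\zeta_m\,ds$ is read as the image of $e^{im\theta}d\theta$ under the radial limits of $\Psi$.*

**(b)** *Off $\Gamma$ we have $\mathcal D1=1_\Omega$, and*
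$$\mathcal D\eta_m=\tfrac12F_m\ \text{ in }\Omega,\qquad \mathcal D\eta_m=\tfrac12(F_m-w^m-\overline w^{\,-m})\ \text{ off }\overline\Omega .$$
*Moreover $\sum_n|c_{mn}|<\infty$. So the exterior series obtained by inserting (1) in (a) and (b) converge absolutely and uniformly up to $\Gamma$.*

**(c)** *For any $\varphi\in L^1(\Gamma)$ put $\hat\varphi_j=\frac1{2\pi}\int\varphi\,\eta_{-j}\,ds$ and*
$$b_0=\hat\varphi_0,\qquad b_{-n}=\sum_{j\ge1}c_{nj}\hat\varphi_j,\qquad b_n=\sum_{j\ge1}\overline{c_{nj}}\,\hat\varphi_{-j}\qquad(n\ge1).$$
*Then*
$$\mathcal K^*\varphi=\lim_{r\downarrow1}\tfrac12\sum_{n\in\mathbb Z}r^{-|n|}b_n\zeta_n\quad\text{a.e. on }\Gamma.$$
*In particular $\mathcal K^*\zeta_0=\frac12\zeta_0$. Also $\mathcal K^*\zeta_m\in L^1(\Gamma)$, and $\mathcal K^*\zeta_m=\frac12\sum_nc_{nm}\zeta_{-n}$ in $X^-$.*

**(d)** *Let $M$ be the operator of norm $\frac12$ on $X^+$ given by $M1=\frac12$, $M\eta_m=\frac12\sum_nc_{mn}\eta_{-n}$ and $M\eta_{-m}=\overline{M\eta_m}$. Then $\mathcal K\psi=M\psi$ a.e. for every $\psi\in X^+\cap L^1(\Gamma)$.*

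Now let $E$ be any inclusion, and set
$$\tau=\frac{k-1}{k+1},\qquad K=\max(\sqrt k,1/\sqrt k),\qquad Tx=\overline{Gx},\qquad \Lambda x=\sum_{m\ge1}\frac{x_m}{\sqrt m}(F_m-W_m).$$
Write $H=\operatorname{Re}\Phi$ with $\Phi$ entire. The Faber series $\Phi=h_0+\sum h_mF_m/\sqrt m$ converges locally uniformly, and $|h_m|^{1/m}\to0$. Put $h=(h_m)_{m\ge1}$. Since $\|\tau T\|<1$, there are unique $x\in\ell^2$ and $x^N\in P_N\ell^2$ with
$$(I-\tau T)x=-\tau(I-T)h,\qquad P_N(I-\tau T)x^N=-\tau P_N(I-T)h.\tag{4}$$

This is exactly the scheme of [JL1, §6.2]. Indeed, the density $\varphi_x=-\sum\sqrt m\,(x_m\zeta_m+\bar x_m\zeta_{-m})$ has $X^-$ norm $\sqrt2\|x\|$ and potential $\operatorname{Re}\Lambda x$. In these coordinates $\mathcal K^*$ acts as $T/2$.

Define the error and the boundary layer by
$$e_N=\|x-x^N\|,\qquad L_N=\{0<g<1/N\}.$$
The layer has area
$$A_N=|L_N|=\pi(e^{2/N}-1)+\pi\sum_{n\ge1} n|a_n|^2(1-e^{-2n/N}),\tag{5}$$
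which tends to $0$ for every inclusion. Let $B=\{|z|<12\}$.

**Theorem 2 (sharp error bounds for every shape).** *All constants here, including those in $\asymp$, depend only on $k$.*

**(a)** *For every inclusion, the unique solution of (3) is $u=H+\operatorname{Re}\Lambda x$. The approximation $u_N=H+\operatorname{Re}\Lambda x^N$ satisfies $\int_{\mathbb C}|\nabla(u-u_N)|^2\le4\pi e_N^2$.*

**(b)** *For every inclusion and every $N\ge1$,*
$$e_N^2\le C\,A_N^{1/K}\int_B|\nabla H|^2 .$$

**(c)** *Let $H=\operatorname{Re}z$, and put $\bar e_N^{\,2}=\frac1N\big(1+\sum_{j=1}^{N-1}e_j^2\big)$. Then*
$$c\,A_N^{K}\le\bar e_N^{\,2}\le C\,A_N^{1/K}.$$
*If $u-H=\operatorname{Re}(d/z)+O(|z|^{-2})$, and $d_N$ is the corresponding dipole coefficient of $u_N$, then $|\operatorname{Re}(d-d_N)|\asymp e_N^2$.*

**(d)** *Both exponents are attained. Let $H=\operatorname{Re}z$ and $\kappa\in\{1/K,K\}$. There is a sequence of Jordan domains with analytic boundary, each with an integer $N$, along which $A_N\to0$ and $e_N^2\asymp\bar e_N^{\,2}\asymp A_N^\kappa$.*

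The sharpness in (d) is over the class of shapes: the domain varies along the sequence.

**Corollary.** *If $\Psi$ has a $K_1$-quasiconformal extension to the plane, then $e_N=O(N^{-1/(2KK_1)})$. This covers all Lipschitz Jordan domains and all quasidiscs. For an arbitrary inclusion and $H=\operatorname{Re}z$, we have $e_N=O(N^{-a})$ for some $a>0$ if and only if $\sum n^{1+\delta}|a_n|^2<\infty$ for some $\delta>0$.*

For a $C^{1,\alpha}$ curve, $X^-=H^{-1/2}(\Gamma)$ by [JL1, Lemma 4.1]. The nonzero NP eigenvalues on mean-zero densities are therefore $\pm\lambda_j$, where $2\lambda_j=s_j(G)$ are the nonzero singular values of $G$ in decreasing order.

**Theorem 3 (smooth curves).** *Let $l\ge1$ be an integer, $0<\alpha\le1$ and $q=l-1+\alpha$. Let $\Gamma$ be a Jordan curve.*

**(a)** *If $\Gamma$ is $C^{l,\alpha}$, then $\|G-P_NGP_N\|=O(N^{-q})$ and $\lambda_j=O(j^{-q})$.*

**(b)** *Conversely, if $\alpha<1$ and $\|G-P_NGP_N\|=O(N^{-q})$, then $\Gamma$ is $C^{l,\alpha}$.*

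**(c)** *If $\alpha<1$, there is a $C^{l,\alpha}$ curve with $\lambda_j\asymp j^{-q}$.*

Applying (c) with slightly larger $q$ shows that the exponent is also optimal for $\alpha=1$.

Theorem 1 contains the main theorem of [JL1] and needs only classical boundary theory. The principal contributions are Theorems 2 and 3. To my knowledge, no rate for (4) was previously known on nonsmooth domains.

Several ideas are borrowed. The use of Astala's theorem for conductivity equations is due to Leonetti and Nesi [LN]. The construction in §5 adapts Faraco's staircase laminates [Fa]. The almost holomorphic extensions in §6 are in the spirit of Dyn'kin [Dy].

## 3. Proof of Theorem 1

**(a)** It suffices to show that, for each $z$, the function $\theta\mapsto\log|z-\Psi(e^{i\theta})|$ is integrable with Fourier series
$$g(z)-\operatorname{Re}\sum_{m\ge1}\frac{F_m(z)-W_m(z)}m\,e^{-im\theta}.\tag{6}$$

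Let $z\in E$. Then $f(t)=1/(\Psi(1/t)-z)$ is univalent in the unit disc $\mathbb D$, so it belongs to the Hardy space $H^p$ for $p<1/2$ [Du, Theorem 3.16]. Also $t/f(t)$ is bounded. Hence the harmonic function $\log|f(t)/t|$ has bounded $L^2$ means, and we may pass to the boundary in the real part of (1). This gives (6).

Let $z=\Psi(w)$. The quotient in (2) is bounded above and below in modulus for $|\xi|>1$. So we may pass to $|\xi|=1$ in the real part of (2). Adding
$$\log|w-e^{i\theta}|=\log|w|-\operatorname{Re}\sum_{m\ge1}\frac{\overline w^{\,-m}}m e^{-im\theta}$$
gives (6).

For the remaining parts we use two classical facts about rectifiable Jordan curves.

* The derivative $\Psi'$ is in the Hardy space $H^1$ of the exterior disc, its boundary values are nonzero a.e., and $\nu\,ds=e^{i\theta}\Psi'(e^{i\theta})\,d\theta$ [Du, Ch. 3]. In particular, almost every curve $r\mapsto\Psi(re^{i\theta})$ meets $\Gamma$ orthogonally.
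* The Cauchy integral of any $L^1(\Gamma)$ density has principal values and nontangential limits a.e., related by the Plemelj formulas. This is Privalov's theorem [Go, Ch. X, §3] combined with Calderón's theorem [Ca]. Thus the exterior limits of $\mathcal D\psi$ and $\nu\cdot\nabla\mathcal S\varphi$ are $(\mathcal K-\frac12)\psi$ and $(\mathcal K^*+\frac12)\varphi$ a.e., for all $\psi,\varphi\in L^1(\Gamma)$.

**(b)** With $\xi=e^{i\theta}$,
$$\mathcal D\psi(z)=\frac1{2\pi}\int_0^{2\pi}\psi(\Psi(\xi))\operatorname{Re}\frac{\xi\Psi'(\xi)}{\Psi(\xi)-z}\,d\theta.$$
Differentiating (1) and (2) gives
$$\frac{\xi\Psi'(\xi)}{\Psi(\xi)-z}=\begin{cases}1+\sum_mF_m(z)\xi^{-m},&z\in\Omega,\\[1mm] \dfrac{\xi}{\xi-w}+\sum_m(F_m(z)-w^m)\xi^{-m},&z=\Psi(w).\end{cases}$$
Both sums are in the Hardy space $H^1$, so they are the Fourier series of their boundary values. On the circle, $\xi/(\xi-w)=-\sum_{m\ge1}\xi^mw^{-m}$. Reading off coefficients gives the formulas.

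The derivative of $F_m(\Psi(w))-w^m$ is also in $H^1$. Hardy's inequality therefore gives $\sum_n|c_{mn}|<\infty$.

**(c)** The series defining $b_n$ converge absolutely by (b). Interchange $\xi$ and $w$ in (2). For fixed $|w|>1$, the resulting series in powers of $1/w$ converges uniformly on $|\xi|=1$, by Cauchy's estimates. Add $\log|w-\xi|$ to its real part and integrate against $\varphi$. This gives
$$\mathcal S\varphi(\Psi(re^{i\theta}))=\hat\varphi_0\log r-\sum_{n\ne0}\frac{r^{-|n|}}{2|n|}(\hat\varphi_n+b_n)e^{in\theta}.$$
Apply $r\partial_r$. The right side becomes $\frac12\sum_{n\in\mathbb Z}r^{-|n|}(\hat\varphi_n+b_n)e^{in\theta}$. As $r\downarrow1$, the left side tends a.e. to $|\Psi'|(\frac12\varphi+\mathcal K^*\varphi)$. By Fatou's theorem, $\sum r^{-|n|}\hat\varphi_ne^{in\theta}\to|\Psi'|\varphi$ a.e. Subtracting proves the formula.

For $\varphi=\zeta_m$, the symmetry of $G$ gives
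$$\sum_nc_{nm}w^{-n}=-\frac wm\big(F_m(\Psi(w))-w^m\big)'\in H^1.$$
Hence $|\Psi'|\mathcal K^*\zeta_m$ is integrable in $\theta$ and has the stated Fourier coefficients. The series converges in $X^-$ because $G$ is bounded.

**(d)** Let $\mathcal P$ be the Poisson integral of the exterior disc. By (b), every trigonometric polynomial $\psi$ satisfies
$$(\mathcal D\psi)\circ\Psi=\mathcal P[M\psi-\tfrac12\psi].\tag{7}$$
Trigonometric polynomials are dense in $X^+\cap L^1(\Gamma)$. Indeed, the truncations of a real function converge to it in both norms, by the Douglas integral formula and dominated convergence. The Fejér means of a bounded function in $X^+$ converge in $X^+$ and boundedly a.e., hence also in $L^1(\Gamma)$.

At each fixed $w$, both sides of (7) are continuous on $X^+\cap L^1(\Gamma)$. So (7) holds on this whole space. Taking boundary limits gives $\mathcal K\psi=M\psi$. ∎

## 4. Proof of Theorem 2(a)–(c)

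Write $\operatorname{curl}v=(\partial_2v,-\partial_1v)$. Suppose $v\in H^1_{\rm loc}$, $\nabla v\in L^2(\mathbb C)$ and $v=O(1/|z|)$. Integration by parts with a cutoff gives $\|\partial v\|_2=\|\bar\partial v\|_2$, and also
$$\operatorname{div}(\sigma\nabla v)=\operatorname{div}\mathbf j\quad\Longrightarrow\quad\|\nabla v\|_2\le C\|\mathbf j\|_2.\tag{8}$$
This proves uniqueness in (3). Taking $v=u-H$ and $\mathbf j=(1-k)1_E\nabla H$ gives
$$\|\nabla(u-H)\|_2\le C\|\nabla H\|_{L^2(E)}.\tag{9}$$

### Step 1. The series solves the problem

The function $W_m$ is continuous, vanishes on $E$ and is smooth off $E$. By conformal invariance, its gradient is square integrable on bounded subsets of $\mathbb C\setminus E$. The functions $(\pm\operatorname{Re}W_m-\varepsilon)_+$ and $(\pm\operatorname{Im}W_m-\varepsilon)_+$ vanish near $E$. Letting $\varepsilon\to0$ shows that $W_m\in H^1_{\rm loc}(\mathbb C)$, with zero gradient a.e. on $E$.

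For a finitely supported sequence $v$, it follows that
$$\bar\partial\Lambda v=0\ \text{ a.e. on }E,\qquad \Lambda v=\sum_n\frac{(Gv)_nw^{-n}+v_n\overline w^{\,-n}}{\sqrt n}\ \text{ off }E.\tag{10}$$
Consequently
$$\|\nabla\Lambda v\|_2^2=4\|\bar\partial\Lambda v\|_2^2=4\pi\|v\|^2.$$
For any $v\in\ell^2$, the series $\Lambda v$ converges locally uniformly off $E$, and hence in $H^1_{\rm loc}$ by this identity and Poincaré's inequality. Both (10) and the identity persist in the limit. The identity gives the bound on $u-u_N$, once $u$ is identified.

Put $x'=k(h+x)-h$, and define
$$u=\operatorname{Re}(\Phi+\Lambda x),\qquad \tilde u=\operatorname{Im}(\Phi+\Lambda x').$$
We claim that
$$\sigma\nabla u=\operatorname{curl}\tilde u\quad\text{a.e. in }\mathbb C.\tag{11}$$

On $E$ we have $\Phi=h_0+\Lambda h$ a.e. Sobolev functions that agree on a set have equal gradients a.e. on it. So, a.e. on $E$,
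$$\nabla u=\nabla\operatorname{Re}\Lambda(h+x),\qquad \nabla\tilde u=k\nabla\operatorname{Im}\Lambda(h+x).$$
Thus (11) holds on $E$ by the first part of (10).

Off $E$, the second part of (10) shows that $u+i\tilde u$ is holomorphic provided $(T+I)x=(T-I)x'$. This condition reads
$$(k+1)x-(k-1)Tx=-(k-1)(I-T)h,$$
which is (4). So (11) holds, and $u$ solves (3). This proves (a).

### Step 2. The error and the energy in the layer

Give $\ell^2$ the real inner product $\langle v,v'\rangle=\operatorname{Re}\sum v_n\overline{v_n'}$. Then $T$ is symmetric, and $1-|\tau|\le I-\tau T\le1+|\tau|$. The vector $x^N$ is the best approximation to $x$ from $P_N\ell^2$ for the quadratic form of $I-\tau T$. Since $(1+|\tau|)/(1-|\tau|)=K^2$,
$$\|Q_Nx\|\le e_N\le K\|Q_Nx\|.\tag{12}$$

Let $y=T(h+x)+x$. By (1) and (10),
$$u(\Psi(w))=\operatorname{Re}\Big(h_0+\sum_n\frac{h_nw^n+\bar y_nw^{-n}}{\sqrt n}\Big).$$
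Conformal invariance of the Dirichlet integral gives
$$I_N:=\int_{L_N}|\nabla u|^2=\pi\sum_n|h_n|^2(e^{2n/N}-1)+\pi\sum_n|y_n|^2(1-e^{-2n/N}).\tag{13}$$
Equation (4) says that $x+\tau h=\tau T(h+x)$. Equivalently,
$$x=\frac{\tau}{1+\tau}(y-h).\tag{14}$$
The weights in (13) are at least $1-e^{-2}$ for $n>N$. So (12)–(14) give
$$e_N^2\le CI_N.\tag{15}$$

If $H=\operatorname{Re}z$, then $h=(1,0,\dots)$ and $\|x\|+\|y\|\le C$. By (12) and (14), $e_j\asymp\|Q_jy\|$ for $j\ge1$. Therefore
$$I_N\asymp\frac1N\Big(1+\sum_n\min(n,N)|y_n|^2\Big)=\frac1N\Big(1+\sum_{j=0}^{N-1}\|Q_jy\|^2\Big)\asymp\bar e_N^{\,2}.\tag{16}$$

### Step 3. Area distortion

We use Astala's theorem [As, Theorem 1.1]: *if $\chi$ is a $K$-quasiconformal map of $\mathbb D$ onto itself with $\chi(0)=0$, then $|\chi(Y)|\le C_K|Y|^{1/K}$ for every Borel set $Y\subset\mathbb D$.*

We may assume that $H$ is not constant. Put $f=\sqrt k\,u+i\tilde u$. By (11), the rows of $Df$ are orthogonal, and the ratio of their lengths is $\sigma/\sqrt k\in\{K,1/K\}$. The Jacobian is $J_f=\sqrt k\,\sigma|\nabla u|^2$. Hence $f$ is $K$-quasiregular.

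By Stoilow factorization [AIM, §5.5], $f=\phi\circ\chi$ on $B$, where $\phi$ is holomorphic in $B$ and $\chi$ is a $K$-quasiconformal map of $B$ onto itself fixing $0$. Mori's theorem, applied to $\chi^{-1}$, gives $\chi(\frac12B)\subset r_KB$ for some $r_K<1$.

A normalized inclusion lies in $\{|z|\le2\}$. Applying this to the map $\Psi(ew)/e$ shows that $E\cup L_1\subset\frac12B$. By the mean value inequality for $|\phi'|^2$,
$$\int_{L_N}J_f\le|\chi(L_N)|\sup_{r_KB}|\phi'|^2\le CA_N^{1/K}\int_B|\phi'|^2=CA_N^{1/K}\int_BJ_f.\tag{17}$$
With (9), this gives $I_N\le CA_N^{1/K}\int_B|\nabla H|^2$. Now (15) gives (b), and (16) gives the upper bound in (c).

Let $H=\operatorname{Re}z$. Then $f(z)=\sqrt k\operatorname{Re}z+i\operatorname{Im}z+O(1)$ at infinity, so $f$ is proper and has degree one. The entire factor in its global Stoilow factorization is therefore affine, and $f$ is injective.

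Hence $\phi$ is univalent. By Koebe's distortion theorem, the values of $|\phi'|$ on $r_KB$ are comparable with one another. Astala's theorem for $\chi^{-1}$ gives $|\chi(L_N)|\ge cA_N^K$. Thus
$$I_N\ge cA_N^K\sup_{r_KB}|\phi'|^2\ge c'A_N^KI_1.$$
Since $I_1\ge\pi(e^2-1)$ by (13), the lower bound in (c) follows from (16).

### Step 4. The dipole coefficient

Let $H=\operatorname{Re}z$ and $v=x-x^N$. We have $P_N(I-\tau T)v=0$ and $(I-\tau T)(h+x)=(1-\tau)h$. With (10), these give
$$\operatorname{Re}(d-d_N)=\langle(I+T)v,h\rangle=\frac{1+\tau}{\tau}\langle v,h\rangle=\frac{1+\tau}{\tau(1-\tau)}\langle(I-\tau T)v,h+x\rangle.$$
Since $h+x-v\in P_N\ell^2$, the last inner product equals $\langle(I-\tau T)v,v\rangle\asymp e_N^2$. This completes (c). ∎

**Proof of the Corollary.** Apply the argument for (17) to the quasiconformal extension of $\Psi$ and the annulus $1<|w|<e^{1/N}$. It gives $A_N=O(N^{-1/K_1})$, and (b) gives the first statement.

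By (b) and (c), $e_N$ decays like a power of $N$ if and only if $A_N$ does. By (5), this is equivalent to the stated condition on $(a_n)$. ∎

## 5. Proof of Theorem 2(d)

We first build a two-phase medium with a very large or very small field on a small set $Z$ of the background phase. We then approximate the other phase by a Jordan domain whose boundary layer is nearly $Z$. The following lemma makes this second step possible. Inclusions are not normalized until the last step of the proof.

**Lemma 4.** *Let $E_0,Z\subset\mathbb D$ be disjoint measurable sets, and let $\varepsilon>0$. There is an integer $N$ with the following property. For every $N'\ge N$ there is a Jordan domain $\Omega\subset\mathbb D$ with analytic boundary such that*
$$|\Omega\triangle E_0|<\varepsilon,\qquad \big|\{0<g_{\overline\Omega}<1/j\}\triangle Z\big|<\varepsilon\quad(N\le j\le N').$$

*Proof.* We start with an observation. Given a bounded domain $V$, a measurable $Y\subset V$ and $\delta>0$, there is an analytic Jordan domain $\Omega\Subset V$ with $|\Omega\triangle Y|<\delta$ and $\operatorname{dist}(z,\Omega)<\delta$ for all $z\in V$.

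To see this, approximate $Y$ in measure by finitely many disjoint closed discs in $V$. Add finitely many tiny discs to make the union $\delta$-dense in $V$. Join the discs by simple polygonal arcs in $V$ without creating cycles. This gives an inclusion $E'\subset V$, and the arcs add no area. Take $\Omega=\{g_{E'}<t\}$ with $t>0$ small.

Apply the observation in $\mathbb D$ to obtain an analytic Jordan domain $V_1$ with $|V_1\triangle(E_0\cup Z)|<\varepsilon/10$. Choose $N$ so that $V_2=\{g_{\overline{V_1}}<1/N\}$ satisfies $|V_2\setminus V_1|<\varepsilon/10$. Apply the observation again in $V_1$, with $Y=E_0\cap V_1$ and $\delta<\varepsilon/10$, to obtain $\Omega$. Then $|\Omega\triangle E_0|<\varepsilon/5$.

For an inclusion $E$ of capacity $\gamma$, Koebe's growth theorem gives $\operatorname{dist}(\Psi(w),E)\ge\gamma(|w|-1)^2/|w|$. Since $\gamma\ge\frac14\operatorname{diam}E$,
$$g_E(z)^2\le\frac{4\operatorname{dist}(z,E)}{\operatorname{diam}E}.$$
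So for small $\delta$ we have $g_{\overline\Omega}<1/N'$ on $V_1$. Also $g_{\overline\Omega}\ge g_{\overline{V_1}}$, because $\Omega\subset V_1$. Hence
$$V_1\subset\{g_{\overline\Omega}<1/j\}\subset V_2\qquad(N\le j\le N').$$
The middle set differs from $E_0\cup Z$ by measure less than $\varepsilon/5$. Removing $\overline\Omega$ proves the lemma. ∎

We also use the lamination lemma [MS, Lemma 3.2]. Start with a matrix $X$. Finitely many times, split a matrix into a convex combination of two matrices whose difference has rank one. Suppose this produces distinct matrices $X_i$ with total weights $p_i$. *Then for every small $\varepsilon>0$ there is a Lipschitz map $f:\overline{\mathbb D}\to\mathbb R^2$, equal to $Xz$ on $\partial\mathbb D$, with $|\{|Df-X_i|<\varepsilon\}|=\pi p_i$ for each $i$.*

### Step 1. The laminate

Let $\tau_0=(\sqrt k-1)/(\sqrt k+1)$ and $\rho_0=1+\tau_0$. For $|z|\ge1$ define
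$$U+i\tilde U=z-\tau_0/z,\qquad f=\sqrt k\,U+i\tilde U.$$
Then $f=\rho_0z$ on $\partial\mathbb D$. We extend $f$, and with it $U$ and $\tilde U$, into $\mathbb D$.

Write $[a,b]$ for the diagonal matrix with entries $a,b$, and call it *pure* if $b/a\in\{K,1/K\}$. Where $Df=[a,b]$, we have $\operatorname{curl}\tilde U=\sqrt k\,(b/a)\nabla U$. So pure matrices correspond to the conductivities $1$ and $k$.

Fix an integer $j_0>K$. Put $t_j=1/(j+j_0)$ and $\rho_{j+1}=(1+(1-\kappa)t_j)\rho_j$. Abbreviate $t=t_j$, $\rho=\rho_j$ and $\rho'=\rho_{j+1}$. We have the rank-one splittings
$$[\rho,\rho]=\frac1{1+t}[\rho',\rho]+\frac t{1+t}[\kappa\rho,\rho],$$
$$[\rho',\rho]=\beta[\rho',\rho']+(1-\beta)[\rho',\kappa\rho'],\qquad\beta=\frac{1-\kappa t}{1+(1-\kappa)t}\in(0,1).$$
The second matrix in each splitting is pure. The fraction of weight passed from $[\rho,\rho]$ to $[\rho',\rho']$ is $\beta/(1+t)=1-2t+O(t^2)$.

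After $n\ge1$ steps, the only matrix that is not pure is $[\rho_n,\rho_n]$. If $m_n$ is its weight, then
$$m_n\asymp n^{-2},\qquad\rho_n\asymp n^{1-\kappa}.$$
Finally split it into $[\rho_n,K\rho_n]$ and $[\rho_n,\rho_n/K]$, with weights $1/(K+1)$ and $K/(K+1)$. One of these two matrices corresponds to conductivity $1$.

Apply the lamination lemma. Let $E_0\subset\mathbb D$ be the set where $Df$ is near a matrix of conductivity $k$. The first two splittings produce both phases, so $|E_0|\ge c>0$ independently of $n$ and $\varepsilon$. With $\sigma_0=1+(k-1)1_{E_0}$,
$$|\operatorname{curl}\tilde U-\sigma_0\nabla U|\le C\varepsilon1_{\mathbb D},\qquad|\nabla U|\le C_n.\tag{18}$$
The last splitting provides a set $Z\subset\mathbb D\setminus E_0$ with
$$|Z|=\frac{\pi m_n}{K+1},\qquad|\nabla U|=\frac{\rho_n}{\sqrt k}+O(\varepsilon)\ \text{ on }Z.$$

### Step 2. The Jordan domain

Take $N$ and $\Omega$ from Lemma 4, with $N'\ge N/\varepsilon$. Let $u$ solve (3) for $E=\overline\Omega$ and $H=\operatorname{Re}z$. Apply (8) with $v=u-U$ and $\mathbf j=\operatorname{curl}\tilde U-\sigma\nabla U$. By (18),
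$$\|\nabla(u-U)\|_2\le C\varepsilon+C_n\sqrt\varepsilon.$$
Fix $n$ and let $\varepsilon\to0$. Uniformly for $N\le j\le N'$,
$$|L_j|\to|Z|\asymp n^{-2},\qquad\int_{L_j}|\nabla u|^2\to\frac{\rho_n^2|Z|}k\asymp n^{-2\kappa}.$$

The capacity of $\overline\Omega$ lies between $\sqrt{|\Omega|/\pi}\ge c$ and $1$. So normalizing $\Omega$ changes areas and energies by factors bounded above and below. For small $\varepsilon$, the normalized domain therefore satisfies
$$A_N\asymp n^{-2},\qquad I_N\asymp I_{N'}\asymp n^{-2\kappa}.$$
By (16) and (15), $\bar e_N^{\,2}\asymp n^{-2\kappa}$ and $e_N^2\le Cn^{-2\kappa}$.

It remains to bound $e_N$ from below. By (12), $e_j\le C$ for all $j$, and $e_j\le Ke_N$ for $j\ge N$. Hence (16) gives
$$cn^{-2\kappa}\le\bar e_{N'}^{\,2}\le C\frac N{N'}+K^2e_N^2\le C\varepsilon+K^2e_N^2.$$
For $\varepsilon$ small enough in terms of $n$, we get $e_N^2\asymp n^{-2\kappa}\asymp A_N^\kappa$. Letting $n\to\infty$ gives the required sequence. ∎

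## 6. Proof of Theorem 3

In this section constants may depend on the curve and on $q$.

**Lemma 5.** *Suppose $\Psi$ has a quasiconformal extension to $\mathbb C$ whose Beltrami coefficient satisfies $|\mu|\le\mu_0<1$ and $|\mu(w)|\le C_0(1-|w|)^q$ in $\mathbb D$. Then*
$$\|Gx\|^2\le C\sum_mm^{-2q}|x_m|^2,$$
*where $C$ depends only on $\mu_0$, $C_0$ and $q$. In particular, $\|GQ_N\|=O(N^{-q})$ with the same uniformity.*

*Proof.* We may assume that $x$ is finitely supported. Put
$$F=\sum\frac{x_mF_m}{\sqrt m},\qquad p(w)=\sum\frac{x_mw^m}{\sqrt m},\qquad v=F\circ\Psi-p.$$
Then $v\in H^1_{\rm loc}$, and $v=\sum(Gx)_nw^{-n}/\sqrt n$ for $|w|>1$. Also $\bar\partial v=\mu(\partial v+p')$. Since $\|\partial v\|_2=\|\bar\partial v\|_2$,
$$\sqrt\pi\,\|Gx\|\le\|\partial v\|_2\le\frac{\|\mu p'\|_{L^2(\mathbb D)}}{1-\mu_0}.$$
Finally,
$$\|\mu p'\|_{L^2(\mathbb D)}^2\le2\pi C_0^2\sum_m m|x_m|^2\int_0^1(1-r)^{2q}r^{2m-1}\,dr\le C\sum_m m^{-2q}|x_m|^2.\qquad∎$$

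**(a)** Let $\gamma$ be a regular periodic $C^{l,\alpha}$ parametrization of $\Gamma$. Take $\omega\in C_c^\infty(\mathbb R)$ with integral $1$, and define
$$V(s,t)=\int\gamma^{(l)}(s+tr)\,\omega(r)\,dr,\qquad \tilde\gamma(s+it)=\sum_{j=0}^{l-1}\frac{(it)^j}{j!}\gamma^{(j)}(s)+\frac{(it)^l}{l!}V(s,t).$$
We have $|V-\gamma^{(l)}(s)|\le C|t|^\alpha$ and $|\nabla V|\le C|t|^{\alpha-1}$ for $t\neq0$. So $\tilde\gamma$ is $C^1$. The sum telescopes under $\bar\partial$, giving
$$2\bar\partial\tilde\gamma=\frac{(it)^{l-1}}{(l-1)!}(\gamma^{(l)}-V)+\frac{(it)^l}{l!}(V_s+iV_t)=O(|t|^q).$$
On $t=0$ we have $\partial\tilde\gamma=\gamma'\ne0$. Hence $\tilde\gamma$ is a diffeomorphism from a thin cylinder onto a neighbourhood of $\Gamma$.

The reflection $R(\tilde\gamma(s+it))=\tilde\gamma(s-it)$ is a $C^1$ diffeomorphism. It fixes $\Gamma$, exchanges its two sides, and satisfies $|\partial R(z)|\le C\operatorname{dist}(z,\Gamma)^q$. By Kellogg's theorem, $\Psi$ is $C^1$ up to the circle. Therefore
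$$\Psi(w)=R\big(\Psi(1/\bar w)\big),\qquad r_0<|w|<1,$$
extends $\Psi$ quasiconformally to $\{|w|>r_0\}$ for some $r_0<1$, with $|\mu|\le C(1-|w|)^q$ on the annulus.

A quasiconformal map of a domain agrees, on any given compact subset, with a quasiconformal map of the sphere [LV, Theorem II.8.1]. So the hypothesis of Lemma 5 holds. By the symmetry of $G$,
$$\|G-P_NGP_N\|\le2\|GQ_N\|\le CN^{-q}.$$
Since $GP_N$ has rank at most $N$, we also have $s_{N+1}(G)\le\|GQ_N\|\le CN^{-q}$.

**(b)** Let $\phi=\log\Psi'$, and let $S=\phi''-\frac12(\phi')^2$ be the Schwarzian derivative of $\Psi$. Restricting (2) and its mixed second derivative to $\xi=w$ gives
$$\phi=-\sum_{m,n}\frac{G_{mn}}{\sqrt{mn}}w^{-m-n},\qquad S=-6\sum_{m,n}\sqrt{mn}\,G_{mn}w^{-m-n-2}.$$
For $j\ge1$, the matrix $P_{2^j}GP_{2^j}-P_{2^{j-1}}GP_{2^{j-1}}$ has norm $O(2^{-jq})$. Its contributions to $\phi$ and $S$ are polynomials in $1/w$ with exponents between $2^{j-1}$ and $2^{j+1}+2$. By Cauchy–Schwarz, they are $O(j2^{-jq})$ and $O(2^{j(2-q)})$ on the circle.

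Let $|w|=1+t$ with $0<t<1$. By Bernstein's inequality and the maximum principle, the $r$-th derivatives of these polynomials obey the same bounds multiplied by $C_r2^{jr}e^{-c2^jt}$. Put $q'=\max(q/2,q-1)<q$. Summing over $j$ gives
$$|\phi^{(r)}|\le C_rt^{-(r-q')_+}\quad(r\ge0),\qquad|S^{(r)}|\le C_rt^{q-r-2}\quad(r+2>q).$$

Fix $r\ge0$ with $r+2>q$. The $r$-th derivative of $(\phi')^2$ is a sum of products $\phi^{(a)}\phi^{(b)}$ with $a,b\ge1$ and $a+b=r+2$. For these indices,
$$(a-q')_++(b-q')_+\le\max(0,\ r+1-q',\ r+2-2q')\le r+2-q.$$
Hence $|\phi^{(r+2)}|\le Ct^{q-r-2}$. Since $q$ is not an integer, the Hardy–Littlewood theorem [Du, Ch. 5] shows that $\phi$ is $C^{l-1,\alpha}$ up to the circle. Thus $\Psi'=e^\phi$ is $C^{l-1,\alpha}$ and nonvanishing there. So $\theta\mapsto\Psi(e^{i\theta})$ is a regular $C^{l,\alpha}$ parametrization of the Jordan curve $\Gamma$.

**(c)** Let $\chi$ be a smooth function equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Define
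$$b(w)=\sum_{j\ge2}2^{-j(1+q)}w^{1-2^j}\chi\big(2^j(1-|w|)\big),\qquad\Psi_\varepsilon(w)=w+\varepsilon b(w).$$
The $j$-th term has gradient $O(2^{-jq})$ on $\mathbb C$. Its $\bar\partial$-derivative is supported where $2^{-j-1}\le1-|w|\le2^{-j}$. So $b$ is Lipschitz, is holomorphic for $|w|>1$, and satisfies $|\bar\partial b|\le C(1-|w|)^q$ in $\mathbb D$. On the circle, $b$ is a lacunary series of class $C^{l,\alpha}$, because $\alpha<1$.

Choose $\varepsilon_0>0$ small. For complex $|\varepsilon|\le\varepsilon_0$, the map $\Psi_\varepsilon$ is bi-Lipschitz and is the exterior conformal map of a $C^{l,\alpha}$ curve. It satisfies the hypothesis of Lemma 5 uniformly in $\varepsilon$.

Let $G_j(\varepsilon)$ be the block of its Grunsky matrix with $2^{j-2}<m,n<3\cdot2^{j-2}$. This block has size $2^{j-1}-1$. Its entries are polynomials in $\varepsilon$ that vanish at $0$. By Lemma 5, its norm is $O(2^{-jq})$ for $|\varepsilon|\le\varepsilon_0$. Cauchy's estimates therefore give, uniformly in $j$,
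$$\|G_j(\varepsilon)-\varepsilon G_j'(0)\|\le C|\varepsilon|^22^{-jq}\qquad(|\varepsilon|\le\varepsilon_0/2).$$

Within the block, the only power of $2$ that $m+n$ can equal is $2^j$. So, by (2), $G_j'(0)$ is antidiagonal, with entries
$$\sqrt{mn}\,2^{-j(1+q)}\ge\tfrac14\,2^{-jq}\qquad(m+n=2^j).$$
Fix a small $\varepsilon>0$. Then every singular value of $G_j(\varepsilon)$ is at least $\varepsilon2^{-jq}/8$, for all $j\ge2$. Hence $s_{2^{j-1}-1}(G)\ge\varepsilon2^{-jq}/8$. By monotonicity, $\lambda_n\ge cn^{-q}$ for all $n$. Part (a) gives the matching upper bound. ∎
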